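\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\s}{\mathsf s}
\newcommand{\T}{\mathsf T}
\newcommand{\knum}{\mathsf k}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\title{Product-one subsequences of cross number $1$ over finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
For a finite group $G$, not necessarily abelian, let $\T(G)$ be the least
length which forces a sequence over $G$ to have a product-one subsequence of
cross number $1$. We prove that $\T(G)\le2|G|-\iota(G)-1$ for every finite
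group $G$, where $\iota(G)$ is the number of involutions of $G$, and we
determine all groups attaining this bound. In particular, $\T(G)\le2|G|-1$,
with equality only for cyclic groups of odd order. This is the cross number
analogue of Olson's extension of the Erd\H{o}s--Ginzburg--Ziv theorem to all
finite groups.
\end{abstract}

\section{Introduction and main results}

Let $g_1,\ldots,g_\ell$ be elements of a finite group $G$. How large must
$\ell$ be to guarantee distinct indices $i_1,\ldots,i_t$ with
\[
g_{i_1}\cdots g_{i_t}=1
\quad\text{and}\quad
\frac1{\ord(g_{i_1})}+\cdots+\frac1{\ord(g_{i_t})}=1\,?
\]
We show that $\ell=2|G|-1$ suffices in every finite group, and that each
involution of $G$ lowers this bound by one.

Groups are written multiplicatively, $C_n$ stands for a cyclic group of order
$n$, and $\iota(G)$ is the number of elements of order $2$ in $G$. By a
sequence over $G$ we mean a finite multiset $S=g_1\cdot\ldots\cdot g_\ell$ of
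elements of $G$. It is a \emph{product-one} sequence if its terms have product
$1$ in some order, and its \emph{cross number} is
$\knum(S)=\sum_{i=1}^{\ell}1/\ord(g_i)$. We write $\T(G)$ for the least $t$
such that all sequences of length $t$ over $G$ have a product-one subsequence
of cross number $1$.

Erd\H{o}s, Ginzburg and Ziv~\cite{EGZ} proved that any $2n-1$ elements of $C_n$
include $n$ elements with product $1$. Olson~\cite{Ol} extended this to all
groups of order $n$. Conditions on the cross number, in place of the length,
were studied by Lemke and Kleitman~\cite{LK}, Chung~\cite{Ch} and
Geroldinger~\cite{Ge}. By their work, any $|G|$ elements of an abelian group
$G$ contain a nonempty product-one subsequence of cross number at most $1$.

The invariant $\T(G)$ is due to Gao, Hui, Jiang, Li and Wang~\cite{GHJLW}, who
considered abelian groups. Gao and Mu~\cite{GM} proved that $\T(C_n)$ equals
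$2n-1$ for odd $n$ and $3n/2-1$ for even $n$. Qi~\cite{Qi} then determined
$\T(C_n^2)$ for odd $n$ and $\T(C_n^3)$ for large odd $n$, and showed that
$\T(G)\le\binom{2r}{r}(n-1)+1$ for abelian groups of rank $r$ and exponent $n$.
Our result makes no assumption on the group.

\begin{theorem}\label{thm:main}
For every finite group $G$,
\[
\T(G)\le2|G|-\iota(G)-1.
\]
Equality holds if and only if $G$ is a cyclic group of odd order, a dihedral
group of order $2n$ with $n\ge3$ odd, or an elementary abelian $2$-group.
In particular, $\T(G)\le2|G|-1$, with equality if and only if $G$ is cyclic of
odd order.
\end{theorem}

The listed groups attain the bound for the following reasons. Let $n$ be odd,
let $g$ generate $C_n$, and let $S$ consist of $n-1$ copies of $g$ and $n-1$
copies of $g^{-1}$. No $n$ terms of $S$ have product $1$, so
$\T(C_n)\ge2n-1$ (see~\cite[Lemma~3.1]{GHJLW}). In the dihedral group of order
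$2n$, append to $S$ one copy of each reflection. A product-one subsequence
contains an even number of reflections. If its cross number is $1$, then it
either lies in $S$ or consists of two distinct reflections, and both cases are
impossible. Hence $\T(G)\ge3n-1$. In an elementary abelian $2$-group, one copy
of each involution shows that $\T(G)\ge|G|$.

The upper bound does not follow by adding the bound of~\cite{GM} over the
maximal cyclic subgroups, since these overlap and the sum of their orders can
exceed any fixed multiple of $|G|$. We show instead that two cyclic subgroups
which both contain many terms cannot share a subgroup of prime order. The
theorem of Gao and Mu is applied to these dense subgroups, and the remaining
terms are controlled by a theorem of Frobenius. The classification of finite
simple groups is not used.

We do not settle the conjecture of~\cite{GHJLW} that, for odd $n$ and all $r$,
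$\T(C_n^r)$ equals the Erd\H{o}s--Ginzburg--Ziv constant $\s(C_n^r)$. We also
leave open whether $\T(G)\le3|G|/2-1$ for every noncyclic group $G$.

Section~2 fixes the notation and reduces the theorem to
Proposition~\ref{prop:sequence}. Section~3 treats sequences inside one cyclic
subgroup. Part~(i) of the proposition is proved in Sections~4 and~5, and
part~(ii) in Section~6.

\section{Notation and preliminaries}

For integers $a,b$, let $[a,b]$ be the set of integers $x$ with $a\le x\le b$.
We write $\varphi$ for Euler's function and $\tau(m)$ for the number of
positive divisors of $m$. We set $c(m)=2$ if $m$ is odd and $c(m)=3/2$ if $m$
is even.

From now on $G$ is a finite group. For a cyclic subgroup $C$ and a divisor $d$
of $|C|$, let $C^{(d)}$ be the subgroup of index $d$ in $C$. For a sequence $S$
over $G$ and a set $X\subseteq G$, we use the following terminology:
\begin{itemize}
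\item $|S|$ is the \emph{length} of $S$;
\item $S_X$ is the subsequence formed by all terms of $S$ lying in $X$;
\item subsequences of $S$ are \emph{disjoint} if they occupy disjoint sets of
positions;
\item $S$ is \emph{free} if it has no product-one subsequence of cross
number $1$.
\end{itemize}
The identity is not a term of a free sequence.

We shall rely on the following four results.

\begin{lemma}[{\cite{EGZ}, \cite[Lemma~2.2]{GHPS}}]\label{lem:egz}
Let $p$ be an odd prime. Any $2p-1$ terms over $C_p$ include $p$ terms with
product $1$. If $2p-2$ terms over $C_p$ include no such $p$ terms, then they
consist of two distinct elements, each occurring $p-1$ times.
\end{lemma}

\begin{lemma}[Gao--Mu {\cite[Theorem~1.1 and Proposition~2.5(i)]{GM}}]
\label{lem:gm}
Let $K$ be a cyclic group of order $m$.
\begin{enumerate}
\item[(i)] Every free sequence over $K$ has length at most $c(m)m-2$.
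\item[(ii)] Suppose that $m$ is odd. For each $j\in[1,2m-1]$, let $D_j$ be a
subgroup of $K$ and let $h_j\in D_j$. Then there is $J\subseteq[1,2m-1]$ with
$\prod_{j\in J}h_j=1$ and $\sum_{j\in J}1/|D_j|=1$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Kemperman~\cite{Ke}]\label{lem:kemperman}
Let $A,B\subseteq G$ both contain $1$. If $ab=1$ with $a\in A$ and $b\in B$
holds only for $a=b=1$, then $|AB|\ge|A|+|B|-1$.
\end{lemma}

\begin{lemma}[see {\cite[Theorems~9.1.2 and~14.3.1]{Ha}}]\label{lem:groups}
Let $L$ be a finite group.
\begin{enumerate}
\item[(i)] {\rm(Frobenius)} If $d$ divides $|L|$, then $d$ divides the number
of $x\in L$ with $x^d=1$.
\item[(ii)] {\rm(Burnside)} If a Sylow subgroup of $L$ lies in the center of
its normalizer, then it has a normal complement in $L$.
\end{enumerate}
\end{lemma}

Two elementary estimates are also needed.

\begin{lemma}\label{lem:divisors}
Let $m$ be a positive integer.
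\begin{enumerate}
\item[(i)] If the largest prime divisor of $m$ is $p\ge5$, then
$c(m)m/p\le9\varphi(m)/8$.
\item[(ii)] If $m$ is odd, then $\tau(m)\le(m+1)/2$. If $\gcd(m,6)=1$, then
$\tau(m)\le m/10+3/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we have
$\varphi(m)/m\ge\frac23\prod_{j=5}^{p}(1-1/j)=8/(3p)$ if $m$ is odd, and
$\varphi(m)/m\ge4/(3p)$ if $m$ is even. Thus $c(m)m/p$ is at most
$3\varphi(m)/4$ and $9\varphi(m)/8$, respectively. For (ii), all divisors of
$m$ are odd, and if $\gcd(m,6)=1$, then every proper divisor is at most $m/5$.
\end{proof}

\begin{proposition}\label{prop:sequence}
Let $S$ be a free sequence over $G$.
\begin{enumerate}
\item[(i)] We have $|S|\le2|G|-2-\iota(G)$.
\item[(ii)] If equality holds in {\rm(i)}, then $G$ is cyclic of odd order,
dihedral of order $2n$ with $n\ge3$ odd, or an elementary abelian $2$-group.
\end{enumerate}
\end{proposition}

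\noindent {\bf Proof of Theorem~\ref{thm:main}.}
The number $\T(G)-1$ is the largest length of a free sequence over $G$.
Proposition~\ref{prop:sequence} therefore gives the upper bound, and shows
that only the listed groups can attain it. The sequences in Section~1 show
that they do.
\hfill$\Box$

\section{Blocks in cyclic subgroups}

Let $C$ be a cyclic subgroup of $G$. A sequence $U$ over $G$ is a
\emph{$C$-block} if $\knum(U)=1/|C|$ and its terms, in some order, have a
product $g\in C$, where we require $g\notin C^{(2)}$ if $|C|$ is even. We fix
such an order and call $g$ the \emph{value} of $U$.

A single term $g$ is a $\langle g\rangle$-block. A sequence is free precisely
when it contains no $\{1\}$-block. If all terms of a $C$-block have order at
most $m$, then the block has length at most $m/|C|$. We write $e_C(U)$ for the
largest number of pairwise disjoint $C$-blocks in a sequence $U$.

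Merging blocks is the familiar step from~\cite{LK,Ch}. The parity condition,
and the way in which it is preserved, are taken from~\cite[Section~4]{GM}.

\begin{lemma}\label{lem:merge}
Let $C$ be a cyclic subgroup of $G$ and let $p$ be a prime divisor of $|C|$.
Among any $2p-1$ disjoint $C$-blocks there are $p$ whose union is a
$C^{(p)}$-block. If $|C|\equiv2\pmod4$, then the union of any two disjoint
$C$-blocks is a $C^{(2)}$-block.
\end{lemma}

\begin{proof}
The union of $p$ disjoint $C$-blocks has cross number $1/|C^{(p)}|$. Taking
its terms block by block, we obtain the product of the $p$ values.

If $p$ is odd, Lemma~\ref{lem:egz} for $C/C^{(p)}$ gives $p$ values whose
product lies in $C^{(p)}$. When $|C|$ is even, this product has an odd number
of factors, all outside $C^{(2)}$. So it lies outside $C^{(2)}$, and hence
outside $C^{(2p)}$.

If $p=2$ and $4$ divides $|C|$, then two of any three values agree modulo
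$C^{(4)}$, and their product lies in $C^{(2)}\setminus C^{(4)}$. If
$|C|\equiv2\pmod4$, then the product of any two values lies in $C^{(2)}$,
which has odd order.
\end{proof}

In particular, if $S$ is free and $P$ is a subgroup of prime order $p$, then
\begin{equation}\label{eq:capacity}
e_P(S)\le2p-2\ \text{ for odd }p,\qquad e_P(S)\le1\ \text{ for }p=2.
\end{equation}

\begin{lemma}\label{lem:extract}
Let $M$ be a cyclic subgroup of order $m$, and let $P\le M$ have odd prime
order $p$. Let $U$ be a sequence over $M$ such that $P\le\langle g\rangle$ for
every term $g$. Then
\[
|U|\le\bigl(c(m)+e_P(U)\bigr)\frac mp-2.
\]
\end{lemma}

\begin{proof}
Remove $e_P(U)$ disjoint $P$-blocks, each of length at most $m/p$. The image
in $M/P$ of a term $g$ has order $\ord(g)/p$. Thus a subsequence whose image
is product-one with cross number $1$ is a $P$-block. The image of the
remaining terms is therefore free. Since $c(m/p)=c(m)$, the assertion follows
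from Lemma~\ref{lem:gm}(i).
\end{proof}

The next lemma says that a long free sequence in a cyclic group of odd order
nearly exhausts the allowance~\eqref{eq:capacity} at each subgroup of prime
order. Its first step is the compression count of~\cite[Section~3]{GM}.

\begin{lemma}\label{lem:dense}
Let $K$ be a cyclic subgroup of odd order $m$, let $R\le K$ have prime order
$r$, and let $U$ be a free sequence over $K$.
\begin{enumerate}
\item[(i)] If $|U|=2m-2$, then $e_R(U)=2r-2$.
\item[(ii)] If $|U|\ge2m(1-1/p)$ for some prime $p>r$, then $e_R(U)\ge2r-4$,
and $e_R(U)\ge3$ when $r=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $|U|=2m-2-\delta$. Let $m_0$ be the largest divisor of $m$ prime to $r$,
and let $x$ be the number of terms of $U$ lying in $K^{(r)}$. Every other term
generates one of the $\tau(m_0)$ subgroups $C\le K$ not contained in
$K^{(r)}$. For each such $C$, merge the terms generating $C$ into
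$C^{(r)}$-blocks by Lemma~\ref{lem:merge}, until at most $2r-2$ are left.
Together with the $x$ terms in $K^{(r)}$, this gives at least
\[
x+\frac{|U|-x-(2r-2)\tau(m_0)}{r}
\]
disjoint blocks, each belonging to a subgroup of $K^{(r)}$. Since $U$ is free,
Lemma~\ref{lem:gm}(ii), applied to their values, shows that this number is at
most $2m/r-2$. Hence
\[
x\le\frac{\delta}{r-1}+2\tau(m_0)-2.
\]
Every $g\in K\setminus K^{(r)}$ satisfies $R\le\langle g\rangle$. By
Lemma~\ref{lem:extract}, we have $2m-2-\delta-x\le(2+e_R(U))m/r-2$, and so
\begin{equation}\label{eq:deficit}
2r-2-e_R(U)\le\frac rm(\delta+x)
\le\frac rm\left(\frac{r\delta}{r-1}+2\tau(m_0)-2\right).
\end{equation}
By Lemma~\ref{lem:divisors}(ii), we have $2\tau(m_0)-2<m_0\le m/r$. If
$\delta=0$, the right side of~\eqref{eq:deficit} is thus less than $1$.
Together with~\eqref{eq:capacity}, this proves (i).

For (ii), we have $\delta\le2m/p-2$ and $r^2/(r-1)<r+2\le p$. So the right
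side of~\eqref{eq:deficit} is less than $2+1=3$, and $e_R(U)\ge2r-4$. If
$r=3$, then $\gcd(m_0,6)=1$, and by Lemma~\ref{lem:divisors}(ii) the right
side of~\eqref{eq:deficit} is at most
\[
\frac9p+\frac3m\bigl(2\tau(m_0)-5\bigr)<\frac95+\frac{3m_0}{5m}\le2.
\]
Hence $e_R(U)\ge3$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $M$ be a nontrivial cyclic subgroup whose order has no prime divisor other
than $2$ and $3$, and let $D\le M$ have order $\gcd(|M|,6)$. Write
$|M|=|D|AB$, where $A$ is a power of $3$ and $B$ is a power of $2$, and put
\[
\lambda(M)=4AB-2A-2B.
\]
Then $\lambda(M)<2\varphi(|M|)$. If $U$ is a sequence over $M$ such that
$D\le\langle g\rangle$ for every term $g$, then $|U|\le e_D(U)AB+\lambda(M)$.
\end{lemma}

\begin{proof}
For $|D|=2,3,6$, the pair $(\lambda(M),2\varphi(|M|))$ equals $(2B-2,2B)$,
$(2A-2,4A)$ and $(4AB-2A-2B,4AB)$, respectively. This gives the first
assertion.

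For $a\mid A$ and $b\mid B$, let $M_{a,b}\le M$ have order $|D|ab$. Each term
of $U$ generates one of these subgroups. Fix $a$. For $b=B,B/2,\ldots,2$ in
turn, merge pairs of $M_{a,b}$-blocks into $M_{a,b/2}$-blocks until at most
two remain. These blocks consist of terms of order at most $|D|aB$, so each
remaining $M_{a,b}$-block has length at most $B/b$. Thus at most $2(B-1)$
terms are left behind for each $a$, and there are at most $A$ values of $a$.

Next, for $a=A,A/3,\ldots,3$ in turn, merge triples of $M_{a,1}$-blocks into
$M_{a/3,1}$-blocks until at most four remain. Each remaining $M_{a,1}$-block
has length at most $AB/a$, so at most $2B(A-1)$ further terms are left behind.

In total we have left behind at most $2A(B-1)+2B(A-1)=\lambda(M)$ terms. All
other terms lie in disjoint $D$-blocks, each of length at most $AB$.
\end{proof}

\section{Primes greater than three}

For the rest of the paper, $S$ is a free sequence over $G$. For
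$X\subseteq G\setminus\{1\}$, put
\[
\eps(X)=|S_X|-2|X|.
\]
This function is additive on disjoint sets, and
Proposition~\ref{prop:sequence}(i) states that
$\eps(G\setminus\{1\})\le-\iota(G)$.

To each $g\ne1$ we attach a subgroup $D(g)$ of $\langle g\rangle$. If the
largest prime divisor $p$ of $\ord(g)$ is at least $5$, then $D(g)$ is the
subgroup of order $p$. Otherwise it is the subgroup of order
$\gcd(\ord(g),6)$. The sets
\[
\Omega_D=\{g\in G\setminus\{1\}:D(g)=D\},
\]
where $D$ runs over the cyclic subgroups of prime order or of order $6$,
partition $G\setminus\{1\}$. Let $\M_D$ be the set of maximal members of
$\{\langle g\rangle:g\in\Omega_D\}$. For $M\in\M_D$, we have
$\Omega_D\cap M=\{g\in M:D\le\langle g\rangle\}$.

The following construction will be used several times. Let $X$ be a nonempty
set which is either $\Omega_D$ or $\Omega_D\setminus K$ for some subgroup $K$.
Let $M_1,\ldots,M_t$ be the members of $\M_D$ whose generators lie in $X$.
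Put $m_i=|M_i|$, and number the subgroups so that $m_1$ is largest. Set
\[
N_i=(X\cap M_i)\setminus(M_1\cup\cdots\cup M_{i-1}),\qquad e_i=e_D(S_{N_i}).
\]
We call this the \emph{splitting} of $X$. The sets $N_i$ partition $X$, and
$N_i$ contains all generators of $M_i$. Therefore
\begin{equation}\label{eq:split}
|N_i|\ge\varphi(m_i)\ \text{ for }i\in[1,t],\qquad
e_1+\cdots+e_t\le e_D(S_X).
\end{equation}

\begin{lemma}\label{lem:outside}
Let $P$ be a subgroup of prime order $p\ge5$, let $M\in\M_P$, and let $Q$ be
the largest subgroup of $M$ of order prime to $p$. If
$\Omega_P\not\subseteq M$, then $|\Omega_P\setminus M|\ge(p-1)|Q|$.
\end{lemma}

\begin{proof}
Let $L$ be the centralizer of $P$ in $G$, so that $\Omega_P\subseteq L$. Let
$d$ be the largest divisor of $|L|$ all of whose prime divisors are less than
$p$, and let $W=\{v\in L:v^d=1\}$. Then $Q\subseteq W$ and $|Q|$ divides $d$.
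By Lemma~\ref{lem:groups}(i), $|Q|$ divides $|W|$.

Suppose that $W\ne Q$. Then $|W\setminus Q|\ge|Q|$. The products $uv$ with
$u\in P\setminus\{1\}$ and $v\in W\setminus Q$ are distinct elements of
$\Omega_P\setminus M$, and the assertion follows.

Suppose that $W=Q$. Then $Q$ is normal in $L$. Take
$g\in\Omega_P\setminus M$, and write $g=uv$ with $u,v\in\langle g\rangle$,
where $\ord(u)$ is a power of $p$ and $\ord(v)$ is prime to $p$. Since
$v\in W\subseteq M$, we have $u\notin M$. The automorphism group of the cyclic
group $Q$ has order $\varphi(|Q|)$, which is prime to $p$. Hence $u$
centralizes $Q$. The products $u'v'$, where $u'$ generates $\langle u\rangle$
and $v'\in Q$, are then at least $(p-1)|Q|$ distinct elements of
$\Omega_P\setminus M$.
\end{proof}

Call a subgroup $P$ of prime order $p\ge5$ \emph{heavy} if $\M_P$ has only one
member, denoted by $K_P$, and $\eps(\Omega_P)\ge0$. Let
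\[
H=\bigcup_{P\text{ heavy}}\bigl(K_P\setminus\{1\}\bigr).
\]

\begin{lemma}\label{lem:heavy}
The subgroups $K_P$, for $P$ heavy, have odd order and intersect pairwise
trivially. If $R\le K_P$ has prime order $r$, then
\begin{equation}\label{eq:rest}
e_R(S_{G\setminus H})\le2,\qquad\text{and}\qquad
e_R(S_{G\setminus H})\le1\ \text{ if }r=3.
\end{equation}
Moreover, $\eps(H)\le0$, with equality only if $|S_{K_P}|=2|K_P|-2$ for every
heavy $P$.
\end{lemma}

\begin{proof}
Let $P$ be heavy of order $p$, and put $m=|K_P|$ and $U=S_{\Omega_P}$. Then
\[
|U|\ge2|\Omega_P|\ge2m(1-1/p)\ge8m/5,
\]
so $m$ is odd by Lemma~\ref{lem:gm}(i). Let $R\le K_P$ have prime order $r$.
We claim that
\begin{equation}\label{eq:supply}
e_R(U)\ge2r-4,\qquad\text{and}\qquad e_R(U)\ge3\ \text{ if }r=3.
\end{equation}
If $R\ne P$, then $r<p$, and this is Lemma~\ref{lem:dense}(ii). If $R=P$, then
Lemma~\ref{lem:extract} gives $2m(1-1/p)<(2+e_P(U))m/p$, so $e_P(U)>2p-4$.

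Since $\Omega_P\subseteq H$, we obtain~\eqref{eq:rest}
from~\eqref{eq:capacity} and~\eqref{eq:supply}. Note also
that~\eqref{eq:supply} gives $e_R(U)\ge r$. If $R$ were contained in $K_{P'}$
for a second heavy subgroup $P'$, then the disjoint sequences $S_{\Omega_P}$
and $S_{\Omega_{P'}}$ would together contain $2r$ disjoint $R$-blocks,
contrary to~\eqref{eq:capacity}. Thus $K_P\cap K_{P'}=\{1\}$. The last
assertion follows by applying Lemma~\ref{lem:gm}(i) to each $K_P$.
\end{proof}

\begin{lemma}\label{lem:large}
Let $P$ be a subgroup of prime order $p\ge5$. If $\Omega_P\not\subseteq H$,
then $\eps(\Omega_P\setminus H)<0$.
\end{lemma}

\begin{proof}
A subgroup $K_{P'}$ meets $\Omega_P$ only if it contains $P$. By
Lemma~\ref{lem:heavy}, at most one of them does. Thus we may form the
splitting of $X=\Omega_P\setminus H$. Let $Q$ be the largest subgroup of $M_1$
of order prime to $p$, so that $\Omega_P\cap M_1=M_1\setminus Q$. We apply
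Lemma~\ref{lem:extract} to each $S_{N_i}$, and use
Lemma~\ref{lem:divisors}(i) for $i\ge2$. By~\eqref{eq:split}, this gives
\begin{equation}\label{eq:star}
|S_X|\le\bigl(2+e_P(S_X)\bigr)\frac{m_1}{p}-2+\frac98\sum_{i=2}^{t}|N_i|.
\end{equation}

Suppose first that $P\le K=K_{P'}$ for some heavy $P'$. Then
$X=\Omega_P\setminus K$, and $e_P(S_X)\le2$ by~\eqref{eq:rest}. Let $d\ge2$ be
the index of $M_1\cap K$ in $M_1$. The index of $Q\cap K$ in $Q$ is at most
$d$, and $|Q|\le m_1/p$. Hence
\[
|N_1|=|M_1\setminus K|-|Q\setminus K|
\ge\left(1-\frac1d\right)\left(1-\frac1p\right)m_1\ge\frac{2m_1}{p}.
\]
Now~\eqref{eq:star} gives
$|S_X|\le2|N_1|-2+\frac98\sum_{i\ge2}|N_i|<2|X|$.

Suppose next that $P$ lies in no $K_{P'}$. Then $X=\Omega_P$ and $P$ is not
heavy. If $t=1$, then $\eps(X)<0$ by the definition of a heavy subgroup. If
$t\ge2$, then $\sum_{i\ge2}|N_i|\ge4|Q|$ by Lemma~\ref{lem:outside}. Since
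$|N_1|=m_1-|Q|$ and $e_P(S_X)\le2p-2$, we deduce from~\eqref{eq:star} that
\[
\eps(X)\le2|Q|-2-\frac78\sum_{i=2}^{t}|N_i|<0.\qedhere
\]
\end{proof}

\section{The primes two and three}

\noindent {\bf Proof of Proposition~\ref{prop:sequence}(i).}
In this proof, $I$, $R$ and $Z$ run over the cyclic subgroups of $G$ of order
$2$, $3$ and $6$, respectively. All elements of $H$ have odd order, so $H$
meets no $\Omega_I$ and no $\Omega_Z$.

For $D$ of order $2$, $3$ or $6$, form the splitting of $\Omega_D$. Put
$w_D=e_1+\cdots+e_t$, so that $S_{\Omega_D}$ contains $w_D$ disjoint
$D$-blocks. Write $m_1=|D|A_DB_D$ as in Lemma~\ref{lem:small}. By that lemma
and~\eqref{eq:split},
\[
\eps(\Omega_D)\le w_DA_DB_D+\lambda(M_1)-2|N_1|,
\]
and the inequality is strict if $t\ge2$. For $|D|=2,3,6$, the size of $N_1$
is $2B_D-1$, $3A_D-1$ and $(3A_D-1)(2B_D-1)$, respectively. Therefore
\begin{align}
\eps(\Omega_I)&\le(w_I-2)B_I,\label{eq:two}\\
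\eps(\Omega_R)&\le(w_R-4)A_R,\label{eq:three}\\
\eps(\Omega_Z)&\le(w_Z-8)A_ZB_Z+4A_Z+2B_Z-2.\label{eq:six}
\end{align}
If $I,R\le Z$, then the Sylow subgroups of the subgroup $M_1$ chosen for $Z$
are generated by elements of $\Omega_I$ and $\Omega_R$. Hence
$B_I\ge B_Z$ and $A_R\ge A_Z$.

The right side of~\eqref{eq:six} can be positive. We show that in this case
the $Z$-blocks force a larger saving in~\eqref{eq:two} and~\eqref{eq:three}.
Put
\[
\alpha_Z=\begin{cases}\lfloor w_Z/2\rfloor A_Z,&w_Z\ge4,\\0,&w_Z\le3,\end{cases}
\qquad
\beta_Z=\begin{cases}2B_Z-1,&w_Z\ge5,\\0,&w_Z\le4.\end{cases}
\]

First fix $I$, and let $Z\ge I$. By Lemma~\ref{lem:merge}, five disjoint
$Z$-blocks yield one $I$-block, and eight yield two disjoint $I$-blocks.
By~\eqref{eq:capacity}, we have $w_Z\le7$ and
\[
w_I+|\{Z\ge I:w_Z\ge5\}|\le1.
\]
If no $Z\ge I$ has $w_Z\ge5$, then~\eqref{eq:two} gives
$\eps(\Omega_I)\le-B_I\le-1$. Otherwise there is exactly one such $Z$, we have
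$w_I=0$, and $\eps(\Omega_I)\le-2B_I\le-2B_Z$. In both cases,
\begin{equation}\label{eq:I}
\eps(\Omega_I)+\sum_{Z\ge I}\beta_Z\le-1.
\end{equation}

Next fix $R$. For $Z\ge R$, Lemma~\ref{lem:merge} gives
$\lfloor w_Z/2\rfloor$ disjoint $R$-blocks in $S_{\Omega_Z}$. We claim that
\begin{equation}\label{eq:R}
\eps(\Omega_R\setminus H)+\sum_{Z\ge R}\alpha_Z\le0.
\end{equation}
Suppose that $R$ lies in no $K_P$. Then $\Omega_R\cap H=\varnothing$,
and~\eqref{eq:capacity} gives
$w_R+\sum_{Z\ge R}\lfloor w_Z/2\rfloor\le4$. So~\eqref{eq:R} follows
from~\eqref{eq:three} and $A_R\ge A_Z$.

Suppose now that $R\le K_P$ for some heavy $P$. By~\eqref{eq:rest}, we have
$w_Z\le3$, and hence $\alpha_Z=0$, for every $Z\ge R$. If the set
$\Omega_R\setminus H=\Omega_R\setminus K_P$ is empty, there is nothing more to
prove. Otherwise form its splitting. Then $e_i\le1$ by~\eqref{eq:rest}, and
each $m_i$ is a power of $3$. Lemma~\ref{lem:extract} gives
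\[
|S_{N_i}|\le m_i-2<2\varphi(m_i)\le2|N_i|,
\]
so~\eqref{eq:R} holds with strict inequality.

Finally fix $Z$, and write $w,A,B$ for $w_Z,A_Z,B_Z$. We claim that
\begin{equation}\label{eq:Z}
\eps(\Omega_Z)-\alpha_Z-\beta_Z<0.
\end{equation}
We use~\eqref{eq:six}. If $w\le3$, the left side is at most
\[
-5AB+4A+2B-2=-(4A-2)(B-1)-AB<0.
\]
If $w=4$, it is at most $-4AB+2A+2B-2<0$. If $w\in[5,7]$, it is at most
\[
(w-8)AB+\bigl(4-\lfloor w/2\rfloor\bigr)A-1
\le\bigl(\lceil w/2\rceil-4\bigr)A-1<0.
\]

Each $Z$ contains exactly one $I$ and exactly one $R$. Hence, with $P$ running
over the subgroups of prime order at least $5$,
\begin{equation}\label{eq:total}
\begin{aligned}
\eps(G\setminus\{1\})={}&\eps(H)+\sum_P\eps(\Omega_P\setminus H)
+\sum_Z\bigl(\eps(\Omega_Z)-\alpha_Z-\beta_Z\bigr)\\
&+\sum_R\Bigl(\eps(\Omega_R\setminus H)+\sum_{Z\ge R}\alpha_Z\Bigr)
+\sum_I\Bigl(\eps(\Omega_I)+\sum_{Z\ge I}\beta_Z\Bigr).
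\end{aligned}
\end{equation}
By Lemmas~\ref{lem:heavy} and~\ref{lem:large} and
by~\eqref{eq:I}--\eqref{eq:Z}, this is at most $-\iota(G)$.
\hfill$\Box$

\section{The case of equality}

\noindent {\bf Proof of Proposition~\ref{prop:sequence}(ii).}
Suppose that $|S|=2|G|-2-\iota(G)$. Then in~\eqref{eq:total} each summand
indexed by $I$ equals $-1$, and all other summands vanish.

By~\eqref{eq:Z}, $G$ has no element of order $6$. By~\eqref{eq:two} and
$w_I\le1$, we have $B_I=1$ for every $I$, so $G$ has no element of order $4$.
By Lemma~\ref{lem:large}, every element whose order has a prime divisor at
least $5$ lies in $H$, and thus has odd order. Consequently,
\begin{equation}\label{eq:involutions}
\text{every element of even order in $G$ is an involution.}
\end{equation}

Let $R$ have order $3$. If $R$ lies in some $K_P$, then equality
in~\eqref{eq:R} forces $\Omega_R\subseteq H$. Otherwise it forces
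$\eps(\Omega_R)=0$ and $|\M_R|=1$, so that $\Omega_R\cup\{1\}$ is a cyclic
$3$-group. Let $\mathcal K$ consist of these cyclic $3$-groups and the
subgroups $K_P$. The members of $\mathcal K$ are cyclic of odd order, they
intersect pairwise trivially, and they cover all nonidentity elements of odd
order. Moreover, $|S_K|=2|K|-2$ for every $K\in\mathcal K$.

We claim that, for every odd prime $r$ and every subgroup $L$ of $G$,
\begin{equation}\label{eq:few}
\text{if $L$ has at least $|L|/r$ subgroups of order $r$, then $|L|=r$.}
\end{equation}
Let $R_1,\ldots,R_\nu$ be the subgroups of order $r$ in $L$, where
$\nu\ge|L|/r$. They lie in distinct members of $\mathcal K$, because these are
cyclic. By Lemma~\ref{lem:dense}(i), we can choose $2r-2$ $R_j$-blocks in $S$
for each $j\in[1,\nu]$, all pairwise disjoint. No $r$ of these blocks have
values with product $1$ in any order, since $S$ is free.

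By Lemma~\ref{lem:egz}, the values of the $R_j$-blocks are two distinct
elements of $R_j$, each occurring $r-1$ times. The identity occurs as a value
for at most one $j$, since $2(r-1)\ge r$. Thus the set $Y$ of all values has
$2\nu$ elements. If $y_1,\ldots,y_r\in Y$ are not all equal, then they are the
values of $r$ different blocks, and so $y_1\cdots y_r\ne1$.

Fix $y\in Y$, and put $Y_i=y^{i-1}Yy^{-i}\subseteq L$ for $i\in[1,r-1]$. Each
$Y_i$ contains $1$. If $b_i=y^{i-1}y_iy^{-i}$ with $y_i\in Y$, then
\[
b_1\cdots b_{r-1}=y_1\cdots y_{r-1}y^{-(r-1)}=y_1\cdots y_{r-1}y,
\]
and this equals $1$ only if all $b_i=1$. Repeated application of
Lemma~\ref{lem:kemperman} now gives
\[
|L|\ge|Y_1\cdots Y_{r-1}|\ge1+(r-1)(2\nu-1)\ge\frac{2(r-1)}{r}|L|-(r-2).
\]
Hence $|L|\le r$, which proves~\eqref{eq:few}.

By~\eqref{eq:few}, $G$ has no subgroup isomorphic to $C_r\times C_r$ with $r$
an odd prime. Therefore its Sylow subgroups of odd order are cyclic.

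As a second consequence of~\eqref{eq:few}, a subgroup $R$ of odd prime order
$r$ centralizes every abelian subgroup $N$ of order prime to $r$ which it
normalizes. Indeed, since the orders are coprime, $N$ is the direct product of
the commutator subgroup $[N,R]$ and the centralizer of $R$ in $N$. So $R$ is
its own normalizer in $L=[N,R]R$, and has $|L|/r$ conjugates there.
By~\eqref{eq:few}, we have $[N,R]=\{1\}$.

Let $V$ be a Sylow $2$-subgroup of $G$. It is elementary abelian
by~\eqref{eq:involutions}. If $V\ne\{1\}$, then no subgroup of odd prime order
normalizes $V$, as it would centralize $V$, contrary
to~\eqref{eq:involutions}. Thus $V$ is trivial or is its own normalizer. By
Lemma~\ref{lem:groups}(ii), $G=OV$ for a normal subgroup $O$ of odd order.

We show that $O$ is cyclic. Let $Q$ be a Sylow subgroup of $O$, and let
$x\ne1$ be an element of $O$ which normalizes $Q$ and has prime power order
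coprime to $|Q|$. The subgroup $R$ of prime order in $\langle x\rangle$
centralizes the cyclic group $Q$, so $RQ$ is cyclic. Both $RQ$ and
$\langle x\rangle$ then lie in the unique member of $\mathcal K$ containing
$R$. Hence $x$ centralizes $Q$. The normalizer of $Q$ in $O$ is generated by
$Q$ and such elements $x$, so $Q$ lies in its center. By
Lemma~\ref{lem:groups}(ii), every Sylow subgroup of $O$ has a normal
complement. Thus $O$ is nilpotent with cyclic Sylow subgroups, and so it is
cyclic.

If $V=\{1\}$, then $G$ is cyclic of odd order. If $O=\{1\}$, then $G$ is an
elementary abelian $2$-group. Suppose that both are nontrivial.
By~\eqref{eq:involutions}, an involution of $V$ commutes with no nonidentity
element of $O$, and therefore acts on $O$ by inversion. If $V$ contained two
distinct involutions, their product would be an involution centralizing $O$.
Hence $|V|=2$, and $G$ is dihedral of order $2|O|$.
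\hfill$\Box$

\end{document}
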